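\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the Calabi conjecture for asymptotically cylindrical manifolds with nodal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a new proof of Gao Chen's existence theorem for asymptotically cylindrical Calabi-Yau metrics with nodal singularities. The metric is obtained from the smoothings using barrier functions. Its tangent cone at a node is identified by comparing a volume estimate with a Bochner inequality for the degrees of holomorphic functions. The proof needs no continuity path of singular metrics, no weighted spaces at the nodes, no Donaldson-Sun theory and no K-stability.
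\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the construction of asymptotically cylindrical Calabi-Yau metrics with nodal singularities. The motivation comes from G$_2$ geometry. The twisted connected sum \cite{Kovalev,CHNP} builds a compact G$_2$ manifold from two asymptotically cylindrical Calabi-Yau threefolds. To produce singularities along circles in this way, one first needs such a metric on a threefold with nodes. It was provided by Theorem 1.1 of Chen \cite{Chen}. The matching and gluing constructions of \cite{Chen} start from that theorem and are not revisited here.

Write
\[Q_\epsilon=\{z_0^2+\dots+z_n^2=\epsilon\}\subset\C^{n+1},\qquad \Omega_{Q_\epsilon}=\frac{dz_1\wedge\dots\wedge dz_n}{z_0}.\]
The node $Q=Q_0$, with vertex $o$, carries the cone metric $\omega_Q$ of Example \ref{Stenzel}.

\begin{theorem}[Chen]\label{Main}
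Let $\mathcal Z\subset\CP^N\times\Delta$ be a flat family of projective varieties $Z_s$ of dimension $n\ge3$ over a disc, with smooth total space. Let $f:\mathcal Z\to\CP^1$ be a morphism and $\Omega_s$ a meromorphic family of meromorphic $n$-forms on $Z_s$. Put $L=\mathcal O(1)$, $S_s=Z_s\cap f^{-1}(\infty)$ and $V_s=Z_s\setminus S_s$, and omit the subscript when $s=0$. Assume the following.

(1) The map $\mathcal Z\to\Delta$ is a submersion outside a finite set $V^\sing\subset V$, and $f|_{Z_s}$ is a submersion along $S_s$.

(2) Near each $x\in V^\sing$ the family is isomorphic to the family $Q_{\epsilon_x(s)}$ near $o$, where $\epsilon_x$ is holomorphic and $\epsilon_x(0)=0$.

(3) The following are holomorphic and nowhere zero: $\Omega_s$ away from $f^{-1}(\infty)\cup V^\sing$, $\Omega_s/f$ near $f^{-1}(\infty)$, and $\Omega_s/\Omega_{Q_{\epsilon_x(s)}}$ near each $x\in V^\sing$.

Then, once $\Omega$ is multiplied by a suitable constant, $V$ carries an asymptotically cylindrical K\"ahler metric $\omega\in c_1(L)|_V$ with
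\begin{equation}\label{CY}
\frac{\omega^n}{n!}=\frac{i^{n^2}}{2^n}\,\Omega\wedge\bar\Omega,
\end{equation}
which has a conical singularity with positive rate and tangent cone $(Q,\omega_Q)$ at each $x\in V^\sing$.
\end{theorem}

The nonvanishing in (3) is tacit in \cite{Chen}; it is forced by the conclusion.

The hard part is the behavior at the nodes. For compact varieties it was determined by Hein-Sun \cite{HeinSun}, using a continuity path of singular metrics. Openness rests on weighted analysis. Closedness rests on Cheeger-Colding theory, the algebraic description of tangent cones by Donaldson-Sun \cite{DS}, and K-stability results such as \cite{LiLiu}. Chen carried this scheme over to the cylindrical setting of Haskins-Hein-Nordstr\"om \cite{HHN}. Later, Chiu-Sz\'ekelyhidi \cite{CS} found another proof of the polynomial rate when the tangent cone is already known, and Zhang \cite{Zhang} proved a general local version of the Hein-Sun theorem. Zhang's theorem is the tool used for nodes in recent work such as \cite[Proposition 5.14]{LM}. Its proof follows Hein-Sun and also uses the stability theory of Li-Wang-Xu \cite{LWX}.

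None of these theorems on singular Calabi-Yau metrics is used here. They are replaced by a direct proof of the following statement.

\begin{theorem}\label{Local}
Let $n\ge3$ and $0\ne\epsilon_j\to0$. Let $(M_j,\omega_j)$ be complete Calabi-Yau $n$-folds containing $U_j=Q_{\epsilon_j}\cap\{|z|<1\}$ as open subsets. Assume that $\omega_j=dd^cu_j$ on $U_j$, where the $u_j$ are uniformly bounded and converge smoothly away from $o$ to a function $u$. Assume that $\omega=dd^cu$ satisfies $\omega^n=|F|^2\omega_Q^n$, with $F$ holomorphic and nowhere zero on $\{|z|<1\}$. Then $\omega$ has a conical singularity at $o$ with positive rate and tangent cone $(Q,\omega_Q)$.
\end{theorem}

The idea is to follow only the $n+1$ coordinate functions through the scales. Their degree on the model cone is
\[m=\frac n{n-1}.\]
Since the volume form of $\omega$ is known, an elementary integral shows that their total order of vanishing, measured with $\omega$, is at most $(n+1)m$ (Lemma \ref{Volume}). The Bochner formula shows that on any non-Euclidean tangent cone, $n+1$ independent holomorphic functions vanishing at the vertex have total degree at least $(n+1)m$ (Proposition \ref{Degrees}). So equality holds along some sequence of scales, and the equality case identifies the cone.

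This comparison is the new ingredient, and several of the surrounding arguments are borrowed. The background metric follows \cite[Section 4.2]{HHN}. The use of the Alexandrov maximum principle is due to B\l ocki \cite{Blocki}. The second order and diameter estimates are as in \cite{RongZhang,Chen}. Lemmas \ref{Gap} and \ref{Quadratic} are versions of results in \cite{CheegerTian}, \cite[Theorem 2.14]{HeinSun} and \cite{Chiu}, and Proposition \ref{Degrees} refines the Lichnerowicz bound of \cite{GMSY}. Renormalizing holomorphic functions on shrinking balls comes from \cite{DS}, and selecting scales by a Gram determinant comes from the theory of harmonic functions of polynomial growth \cite{PLi}. The final iteration is a simple case of the method of \cite{CS}.

Section 2 lists the quoted results. Section 3 reduces Theorem \ref{Main} to Theorem \ref{Local}. The inequality for degrees is proved in Section 4 and applied in Section 5. Section 6 finishes the proof of Theorem \ref{Local}.

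\section{Preliminaries}

The conventions are $dd^c=\frac i2\partial\bar\partial$ and $\Delta u=\tr_\omega dd^cu$. A Calabi-Yau manifold is a K\"ahler manifold with a holomorphic $n$-form satisfying \eqref{CY}. This form is then parallel. The letters $c,C$ denote positive constants, and $\|h\|_B$ is the $L^2$ norm for the volume measure on $B$ normalized to have mass one.

\begin{example}[\cite{Stenzel}]\label{Stenzel}
For a suitable constant $c_n$ put $r=c_n|z|^{1/m}$. Then $\omega_Q=dd^cr^2$ and $\Omega_Q$ make $Q$ a Calabi-Yau cone. The group $\mathrm O(n+1,\C)$ preserves $\Omega_Q$ up to sign. The level sets of $r$ are simply connected for $n\ge3$, and $\mathrm{SO}(n+1,\R)$ acts transitively on each of them. A \emph{rescaling} of a metric $\omega$ defined near $o$ is a metric
\[\omega^{R,g}=R^{-2}(R^mg)^*\omega,\qquad R>0,\quad g\in\mathrm O(n+1,\C).\]
Rescalings preserve the equation $\omega^n=\omega_Q^n$, and $(\omega^{R,g})^{R',g'}=\omega^{RR',gg'}$.
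\end{example}

\begin{definition}
A K\"ahler metric $\omega$ has a conical singularity at $x$ with rate $\lambda$ and tangent cone $(Q,\omega_Q)$ if some biholomorphism $P$ from the germ $(Q,o)$ to the germ at $x$ satisfies $|\nabla^k_{\omega_Q}(P^*\omega-\omega_Q)|_{\omega_Q}=O(r^{\lambda-k})$ for all $k\ge0$. It is asymptotically cylindrical if, outside a compact set, the metric and the complex structure converge exponentially with all derivatives to those of a half cylinder with compact cross-section.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.1]{HHN}}]\label{Smooth}
Let $(M,\hat\omega)$ be a smooth asymptotically cylindrical K\"ahler manifold with one end. If $G$ decays exponentially with all derivatives and $\int_M(e^G-1)\hat\omega^n=0$, then there is a function $\varphi$, decaying exponentially with all derivatives, such that $\hat\omega+dd^c\varphi>0$ and $(\hat\omega+dd^c\varphi)^n=e^G\hat\omega^n$.
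\end{theorem}

Two local facts about Ricci-flat K\"ahler metrics are used repeatedly. The first is the interior estimate of Calabi and Evans-Krylov: if such a metric is uniformly equivalent to the Euclidean metric on a coordinate ball, then all its derivatives are bounded on a smaller ball (see \cite{SW}). The second is the Bochner formula for a holomorphic tensor $T$:
\begin{equation}\label{Bochner}
\Delta|T|^2=|\nabla T|^2,\qquad \Delta\log|T|^2=\frac{|(\nabla T)^\perp|^2}{|T|^2}\quad\text{where }T\neq0.
\end{equation}
Here $\perp$ denotes the component orthogonal to $T$.

A \emph{limit space} is a noncollapsed pointed Gromov-Hausdorff limit of complete Calabi-Yau $n$-folds. Its tangent cones are again limit spaces. A point is regular if it has a Euclidean tangent cone. Only the following general Riemannian facts are needed.

\begin{theorem}\label{Limit}
Let $Y$ be a limit space.

(1) \emph{(\cite{CC})} The regular set is an open connected Calabi-Yau manifold of full measure, and Bishop-Gromov comparison holds on $Y$. Along a noncollapsed sequence of limit spaces converging to $Y$, the volume measures converge, and the Calabi-Yau structures subconverge smoothly on compact subsets of the regular set.

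(2) \emph{(\cite{CC})} Tangent cones are metric cones. Those which split off $\R^{2n-2}$ are products of $\R^{2n-2}$ with the cone over a circle of length at most $2\pi$. The points where no tangent cone splits off $\R^{2n-2}$ form a set of Hausdorff dimension at most $2n-3$.

(3) \emph{(\cite[Theorem 1.1 and Lemma 4.1]{Jiang})} A weakly harmonic function $h$ on $B(y,2R)$ is locally Lipschitz, and $|h|+R|\nabla h|\le C(n)\|h\|_{B(y,2R)}$ on $B(y,R)$.

(4) \emph{(Splitting; see \cite[Section 1.4]{ABS})} If $Y$ carries $k$ real weakly harmonic functions with pointwise orthonormal gradients, then it splits off $\R^k$.
\end{theorem}

A nontrivial rotation of a single real $2$-plane does not lie in $\mathrm{SU}(n)$. By holonomy, therefore, \emph{a tangent cone which splits off $\R^{2n-2}$ is Euclidean}, and the singular set has dimension at most $2n-3$. Covering it by small balls gives, on any bounded set, Lipschitz cut-off functions $0\le\chi_l\le1$ which vanish near the singular set and satisfy
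\begin{equation}\label{Cutoff}
\chi_l\to1\ \text{almost everywhere},\qquad \int|\nabla\chi_l|^{5/2}\to0.
\end{equation}
The same holds on the link of a tangent cone. Below, a harmonic (or holomorphic) function on an open subset of a limit space means a locally bounded function which is harmonic (or holomorphic) on the regular part. By \eqref{Cutoff} and Caccioppoli's inequality it is weakly harmonic, so (3) and (4) apply.

\section{Asymptotically cylindrical metrics from the smoothings}

This section deduces Theorem \ref{Main} from Theorem \ref{Local}. Assume that $S$ is connected; the other case is degenerate and is treated in Remark \ref{TwoEnds}. The parameter $s$ is small and constants do not depend on it.

Write $f=e^{t+i\vartheta}$ and $\mu_s=n!\,2^{-n}i^{n^2}\Omega_s\wedge\bar\Omega_s$. The map $(1/f,s)$ is a proper submersion near $f^{-1}(\infty)$, so a smooth trivialization identifies the end of each $V_s$ with $[T_0,\infty)\times\mathbb S^1\times S$. The notation $O(e^{-t})$ refers to a cylindrical metric and includes all derivatives. Up to $O(e^{-t})$, the complex structure is a product, and a smooth form on $Z_s$ equals its restriction to $S_s$. Let $\omega_{FS}\in c_1(L)$ be the Fubini-Study form and put
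\[\eta=\omega_{FS}+\frac{i\,df\wedge d\bar f}{1+|f|^2}.\]

\begin{lemma}\label{Background}
After multiplying $\Omega_s$ by positive constants depending continuously on $s$, there are K\"ahler forms $\hat\omega_s\ge c\eta$ on $V_s\setminus V^\sing$, representing $c_1(L)$ and continuous in $s$ in $C^\infty_{\mathrm{loc}}$, with the following properties.

(1) $\hat\omega_s=dt\wedge d\vartheta+\omega_{S_s}+O(e^{-t})$ with $\omega_{S_s}$ Ricci-flat, and $\hat\omega_s^n/\mu_s=1+O(e^{-t})$.

(2) $\int_{V_s}(\hat\omega_s^n-\mu_s)=0$ for $s\neq0$.

(3) On a fixed neighborhood $\{|z|<2\delta\}$ of each node, $\hat\omega_s$ has a uniformly bounded potential and $\hat\omega_s^n>\mu_s$.
\end{lemma}

\begin{proof}
Yau's theorem \cite{Yau} gives Ricci-flat metrics $\omega_{S_s}=\omega_{FS}+dd^cv_s$ on $S_s$, smooth in $s$. Extend $v_s$ using the trivialization. Take a cut-off function $\chi(t)$, equal to $1$ near infinity and supported so far out that $\omega_{FS}+dd^c(\chi v_s)$ is positive along the fibers of $f$. For large $A$,
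\[\alpha_s=\omega_{FS}+dd^c(\chi v_s)+Af^*\omega_{\CP^1}\ge c\,\omega_{FS}.\]
Let $\beta$ be an area form on $\C$ equal to $dt\wedge d\vartheta$ near infinity. Then $\alpha_s+f^*\beta$ represents $c_1(L)|_{V_s}$ and satisfies (1) once $\Omega_s$ is normalized.

Near a node $\mu_s\le C|z|^{-2}(dd^c|z|^2)^n$, and $Q_\epsilon\cap\{|z|<\tau\}$ has Euclidean volume $O(\tau^{2n})$. Hence $I(s,\beta)=\int_{V_s}((\alpha_s+f^*\beta)^n-\mu_s)$ is finite and continuous in $s$. Moreover
\[I(s,\beta')-I(s,\beta)=n\,(L^{n-1}\cdot S)\int_\C(\beta'-\beta).\]
The last integral can take any real value because $\beta$ has infinite area. Choose $\beta_0$ with $I(0,\beta_0)=0$, and add a small multiple of a bump form to get $\beta_s$ with $I(s,\beta_s)=0$.

Finally, add to $\alpha_s+f^*\beta_s$ a small positive multiple of $dd^c(\chi'|z|)$ at each node, where $\chi'$ is a cut-off function equal to $1$ near the node. This form is smooth on $V_s$ for $s\ne0$ and does not affect (1) or (2). Since $dd^c|z|\ge(4|z|)^{-1}dd^c|z|^2$, the result satisfies $\hat\omega_s^n\ge c|z|^{2-n}\mu_s$ near the node. As $n\ge3$, (3) follows.
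\end{proof}

For $s\ne0$, Theorem \ref{Smooth} gives complete Calabi-Yau metrics $\omega_s=\hat\omega_s+dd^c\varphi_s$ with $\omega_s^n=\mu_s$ and with $\varphi_s$ decaying exponentially.

\begin{proposition}\label{C0}
The functions $\varphi_s$ are uniformly bounded.
\end{proposition}

\begin{proof}
Let $b(t)$ be a smooth function which is constant for $t\le T_0$ and equals $\kappa/t$ for large $t$. Scale it so that $\kappa>0$ and $\pm dd^cb\le\frac12\hat\omega_s$. For large $t$, $dd^cb$ is a positive multiple of $t^{-3}dt\wedge d\vartheta$, which dominates $O(e^{-t})$. So for a fixed $T$,
\[(\hat\omega_s+dd^cb)^n>\mu_s>(\hat\omega_s-dd^cb)^n\quad\text{on }\{t\ge T\}.\]
Let $K_s$ be $V_s\cap\{t\le T\}$ with the sets $\{|z|<\delta\}$ removed. It has a connected neighborhood $K_s'$ of fixed size with uniformly bounded geometry.

The function $\varphi_s+b$ is positive near infinity and tends to $0$, so it attains its maximum. At a maximum point $\omega_s\le\hat\omega_s-dd^cb$, hence $t<T$. Near a node, $\varphi_s$ is plurisubharmonic up to a bounded function, so its supremum over $\{|z|\le\delta\}$ exceeds that over $\{|z|=\delta\}$ by at most $C$. Thus $\sup_{V_s}\varphi_s\le\max_{K_s}\varphi_s+C$. Since $\Delta_{\hat\omega_s}\varphi_s>-n$, the mean value inequality along chains of balls gives
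\begin{equation}\label{L1}
\int_{K_s'}\big(\sup\nolimits_{V_s}\varphi_s-\varphi_s\big)\,\hat\omega_s^n\le C.
\end{equation}

Similarly $\varphi_s-b$ attains its minimum, at a point where $\omega_s\ge\hat\omega_s+dd^cb$. By the choice of $T$ and Lemma \ref{Background}(3), this point lies in $K_s$. Take a coordinate ball $\{|x|\le1\}\subset K_s'$ of fixed size centered there. Put $v=\varphi_s-b+\kappa'|x|^2$, with $\kappa'>0$ fixed so small that $dd^cv\le\omega_s$. For $|p|<\kappa'$, the function $v-p\cdot x$ has its minimum in the interior. On the set $E$ of these minimum points, $\varphi_s\le\inf\varphi_s+C$ and $D^2v\ge0$, so
\[\det D^2v\le C(\det v_{j\bar k})^2\le C.\]
Since $\nabla v(E)$ contains the ball of radius $\kappa'$, the volume of $E$ is at least $c$. Now \eqref{L1} bounds $\sup\varphi_s-\inf\varphi_s$. This suffices, as $\varphi_s\to0$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
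The form $\eta$ is pulled back from a K\"ahler metric of bounded curvature on $\CP^N\times\C$. The Chern-Lu inequality \cite{Lu} gives $\Delta_{\omega_s}\log\tr_{\omega_s}\eta\ge-C\tr_{\omega_s}\eta$. Since $\hat\omega_s\ge c\eta$, for large $A$,
\[\Delta_{\omega_s}(\log\tr_{\omega_s}\eta-A\varphi_s)\ge\tr_{\omega_s}\eta-An.\]
At infinity $\omega_s-\hat\omega_s\to0$, so the maximum principle and Proposition \ref{C0} give $\omega_s\ge c\eta$. By the equation, $\omega_s$ is uniformly equivalent to $\hat\omega_s$ outside any neighborhood of the nodes. By the interior estimate, a sequence $\varphi_{s_j}$ with $s_j\to0$ converges in $C^\infty_{\mathrm{loc}}(V\setminus V^\sing)$ to a bounded function $\varphi$, all of whose derivatives are bounded on the end. The metric $\omega=\hat\omega_0+dd^c\varphi$ satisfies \eqref{CY}. After a dilation of the coordinates $z$, Theorem \ref{Local} applies at each node.

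It remains to study the end. There the operator
\[\mathcal L\psi=\frac{dd^c\psi\wedge\sum_{k=0}^{n-1}\omega^k\wedge\hat\omega_0^{n-1-k}}{\hat\omega_0^n}\]
is uniformly elliptic, with $\mathcal L\varphi=O(e^{-t})$, $\mathcal Lt=0$ and $\mathcal Le^{-t}\ge ce^{-t}$. The maximum principle for $\pm\varphi+Ce^{-t}-\varepsilon t$, with $\varepsilon\to0$, gives
\[\osc_{t\ge\tau}\varphi\le\osc_{t=\tau}\varphi+Ce^{-\tau}.\]
The Harnack inequality for $\sup_{t\ge\tau}\varphi-\varphi$ on $\{\tau\le t\le\tau+2\}$ gives
\[\osc_{t=\tau+1}\varphi\le\gamma\osc_{t\ge\tau}\varphi+Ce^{-\tau}\]
with a fixed $\gamma<1$. So $\varphi$ converges exponentially to a constant, and its derivatives decay exponentially by the Schauder estimates.
\end{proof}

\begin{remark}\label{TwoEnds}
Suppose that $S$ is disconnected. Let $\pi:Z\to B$ be the Stein factorization of $f$, and let $\tilde Z$ resolve the nodes. Since $h^0(K_S)\ge2$ and $h^0(K_{\tilde Z}+S)\le1$, the residue sequence shows that the Gysin map $H^{n-1,0}(S)\to H^{n,1}(\tilde Z)$ is nonzero. By duality, some holomorphic $(n-1)$-form $\sigma$ on $\tilde Z$ has nonzero restriction to $S$. The vector field $X$ on $Z$ with $\iota_X\Omega=\sigma$ preserves $\Omega$, vanishes on $S$, and projects to a nonzero field on $B$ with at least two zeros. So $B=\CP^1$, $S=\pi^{-1}\{0,\infty\}$, and the projection is a multiple of $y\partial_y$. The flow of $X/y$ identifies $\pi^{-1}(\C)$ with $\C\times\pi^{-1}(0)$. Thus there are no nodes, and the product of a flat cylinder with Yau's metric proves Theorem \ref{Main}.
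\end{remark}

\section{Holomorphic functions on tangent cones}

This section bounds the degrees of holomorphic functions on a non-Euclidean tangent cone $W$ of a limit space. Let $\Sigma$ be the link, $\rho$ the squared distance to the vertex, and $\xi=g^{j\bar k}\rho_{\bar k}\partial_j$. On the regular set $\xi$ is holomorphic, $\xi+\bar\xi$ generates the dilations, and
\[\nabla\xi=\mathrm{Id},\qquad|\xi|^2=\rho,\qquad\Delta\log\rho=\frac{n-1}\rho.\]
A holomorphic function $f$ which is homogeneous of degree $a$ satisfies $\xi f=af$ and $\nabla_\xi df=(a-1)df$. The cut-off functions $\chi=\chi_l$ on $\Sigma$ are extended to be constant along rays.

\begin{lemma}\label{Order}
Let $v\ge0$ be continuous on the regular set, not identically zero, homogeneous of degree $d$, and square integrable on $\Sigma$. If $\log v$ is subharmonic where $v>0$, then $d\ge0$.
\end{lemma}

\begin{proof}
Suppose that $d<0$. After replacing $v$ by a small positive power, $v\in L^{10}(\Sigma)$ and $2-2n<d<0$. Since $v$ is subharmonic, $\Delta_\Sigma v\ge\kappa v$ weakly on the regular part of $\Sigma$, where $\kappa=-d(d+2n-2)>0$. Testing with $\chi^2v$ gives
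\[\kappa\int_\Sigma\chi^2v^2\le\int_\Sigma v^2|\nabla\chi|^2\le\|v\|_{L^{10}}^2\|\nabla\chi\|^2_{L^{5/2}}\to0,\]
a contradiction.
\end{proof}

\begin{lemma}\label{Gap}
Let $h$ be a complex harmonic function on $W$ or on $Q$ with $\xi h=ph$ and $\bar\xi h=qh$, where $p,q\in\R$ and $p+q>0$. Then $h_{jk}=\nabla_k\nabla_jh$ is square integrable on the link. If $p=1$, then $h_{jk}=0$. If $p<1$, then $\partial h=0$.
\end{lemma}

\begin{proof}
Work in unitary frames. Ricci-flatness gives $h_{jk\bar k}=0$, and differentiating $\xi h=ph$ gives $\rho_{\bar k}h_{jk}=(p-1)h_j$. Integration by parts over the cone yields
\[\int\chi^2|h_{jk}|^2e^{-\rho}=(p-1)\int\chi^2|h_j|^2e^{-\rho}-2\int\chi\chi_{\bar k}h_{jk}\overline{h_j}\,e^{-\rho}.\]
The vertex contributes nothing, by homogeneity. Hence
\[\frac12\int\chi^2|h_{jk}|^2e^{-\rho}+(1-p)\int\chi^2|h_j|^2e^{-\rho}\le2\int|\chi_k|^2|h_j|^2e^{-\rho}.\]
The right side tends to $0$ by \eqref{Cutoff}, because $\nabla h$ is bounded on the link. All three claims follow.
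\end{proof}

In particular, a nonconstant homogeneous holomorphic function has degree at least $1$, and its differential is parallel if the degree is $1$. The next lemma uses a Wronskian to treat functions with dependent differentials.

\begin{lemma}\label{Wronskian}
Let $f_0,\dots,f_k$ be linearly independent homogeneous holomorphic functions on $W$ of positive degrees $a_0,\dots,a_k$. Suppose that $df_0\wedge\dots\wedge df_k\equiv0$ and that no proper subfamily has this property. Then $\sum(a_j-1)\ge1$. If the degrees are all equal, then $\sum(a_j-1)\ge\frac{n+1}{n-1}$.
\end{lemma}

\begin{proof}
Put $\sigma_j=(-1)^jdf_0\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge df_k$. Contracting $df_0\wedge\dots\wedge df_k=0$ with an arbitrary vector gives $\sum\sigma_j\otimes df_j=0$. So the Christoffel symbols cancel in
\[T=\sum_j\sigma_j\otimes\nabla df_j,\]
and $T$ is a holomorphic tensor.

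Near a point where $\sigma_0\neq0$, the functions $f_1,\dots,f_k$ are part of a coordinate system and $f_0=G(f_1,\dots,f_k)$. In these coordinates $T=\sigma_0\otimes\mathrm{Hess}\,G$. If $T\equiv0$, then $G$ is affine. The resulting affine relation holds on all of $W$, since the regular set is connected. Its constant term is zero, since the $f_j$ vanish at the vertex. This contradicts linear independence, so $T\not\equiv0$.

The function $|T|$ is homogeneous of degree $\sum(a_j-1)-1$. It is square integrable on $\Sigma$ by Lemma \ref{Gap}, as the $\sigma_j$ are bounded there. Now \eqref{Bochner} and Lemma \ref{Order} give the first claim.

If all degrees equal $a$, then $\sum\sigma_j\otimes\nabla_\xi df_j=(a-1)\sum\sigma_j\otimes df_j=0$. Regard $T$ as a symmetric bilinear form with values in $k$-forms. Then $T(\xi,\cdot)=0$, and differentiation gives
\[(\nabla_vT)(\xi,\cdot)=(\nabla_vT)(\cdot,\xi)=-T(v,\cdot).\]
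These two components of $\nabla T$ are orthogonal to each other and to $T$, and each has squared norm $|T|^2/\rho$. By \eqref{Bochner},
\[\Delta\log|T|^2\ge\frac2\rho=\frac2{n-1}\Delta\log\rho.\]
Lemma \ref{Order} for $|T|\rho^{-1/(n-1)}$ gives the second claim.
\end{proof}

\begin{proposition}\label{Degrees}
Let $f_0,\dots,f_n$ be linearly independent homogeneous holomorphic functions on $W$ of positive degrees $a_0,\dots,a_n$. Then $\sum a_j\ge(n+1)m$. If equality holds, then every $a_j$ equals $m$, and any $n$ of the $df_j$ are linearly independent at a general point.
\end{proposition}

\begin{proof}
The main point is that any $n-1$ of the degrees, say $a_1,\dots,a_{n-1}$, satisfy
\begin{equation}\label{Subsum}
p:=\sum_{j=1}^{n-1}(a_j-1)\ge1.
\end{equation}
If $\sigma=df_1\wedge\dots\wedge df_{n-1}$ vanishes identically, apply Lemma \ref{Wronskian} to a minimal subfamily and use $a_j\ge1$ for the other terms.

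Otherwise, define a holomorphic vector field $X\not\equiv0$ on the regular set by $\iota_X\Omega_W=\sigma$, where $\Omega_W$ is the parallel holomorphic volume form. Then $|X|$ is locally bounded on $W$, $\nabla_\xi X=pX$, and $\mathrm{div}X=0$ because $d\sigma=0$. The function $h=X\rho$ satisfies
\[h_{\bar k}=g_{j\bar k}X^j,\qquad\Delta h=\mathrm{div}X=0,\qquad\xi h=ph,\qquad\bar\xi h=h.\]
In particular $h\not\equiv0$. If $p<1$, then $\partial h=0$ by Lemma \ref{Gap}, so $p=0$. Then $a_1=\dots=a_{n-1}=1$ and $df_1,\dots,df_{n-1}$ are parallel. By Theorem \ref{Limit}(4), $W$ splits off $\R^{2n-2}$ and is therefore Euclidean. This contradiction proves \eqref{Subsum}.

Averaging \eqref{Subsum} over all subsets of size $n-1$ gives $\sum a_j\ge(n+1)m$. In the equality case all these subsums are equal, so every $a_j$ is $m$. A minimal subfamily of size $k+1$ with dependent differentials then satisfies $\frac{k+1}{n-1}\ge\frac{n+1}{n-1}$ by Lemma \ref{Wronskian}, so it is the whole family.
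\end{proof}

Let $B_R$ be the ball of radius $R$ about the vertex. Let $\mathcal H$ be the Hilbert space of square integrable holomorphic functions on $B_1$ vanishing at the vertex, with the norm $\|\cdot\|_{B_1}$.

\begin{lemma}\label{Basis}
The space $\mathcal H$ has an orthonormal basis of homogeneous functions of positive degrees.
\end{lemma}

\begin{proof}
For $0<\tau<1$ put $A_\tau f(x)=f(\tau x)$. These operators form a commutative semigroup. They are injective, and they are compact by Theorem \ref{Limit}(3). For $f,g\in\mathcal H$ put $\psi(\alpha,\beta)=\int_\Sigma f(\alpha y)\overline{g(\beta y)}\,dy$. Green's formula, justified by \eqref{Cutoff}, gives $\alpha\partial_\alpha\psi=\beta\partial_\beta\psi$. So $\psi$ depends only on $\alpha\beta$, and each $A_\tau$ is self-adjoint. A joint eigenbasis consists of homogeneous functions. Their degrees are positive because they vanish at the vertex.
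\end{proof}

\section{The tangent cone at a nodal singularity}

This section proves the following proposition. Subsequences are taken without further mention.

\begin{proposition}\label{Tangent}
In the situation of Theorem \ref{Local}, after a biholomorphism of the germ $(Q,o)$, one has $\omega^n=\omega_Q^n$ and $|dz|_\omega\le C$ near $o$. Moreover, there is a sequence of rescalings of $\omega$ which are defined on $\{0<r<2\}$ and converge there to $\omega_Q$ in $C^\infty_{\mathrm{loc}}$.
\end{proposition}

\begin{lemma}\label{Space}
There are a limit space $Y$, an open set $Y_0\subset Y$ and a proper holomorphic map $z:Y_0\to Q\cap\{|z|<\frac12\}$ which identifies $Y_0\setminus z^{-1}(o)$ with $(Q\cap\{0<|z|<\frac12\},\omega)$ as a K\"ahler manifold. The function $|dz|$ is bounded. The set $z^{-1}(o)$ has measure zero and contains a singular point $p$ of $Y$.
\end{lemma}

\begin{proof}
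On $U_j\cap\{|z|\le\frac34\}$, the function $|dz|_{\omega_j}$ is uniformly bounded by \eqref{Bochner} and the maximum principle. The volume of this set is uniformly bounded by Stokes' theorem. Put $N_j=U_j\cap\{|z|\le\frac12\}$. Fix $\delta>0$ such that the balls $B(y,\delta)$ with $y\in\partial N_j$ lie in $\{|z|<\frac34\}$ and have volume at least $c$.

Let $x\in N_j$ have distance $d>\delta$ from $\partial N_j$, attained at $y$. Then $B(x,d+\delta)\subset\{|z|<\frac34\}$, and $B(y,\delta)\subset B(x,d+\delta)\setminus B(x,d-\delta)$. Bishop-Gromov comparison gives
\[c\le C\Big(1-\Big(\frac{d-\delta}{d+\delta}\Big)^{2n}\Big),\]
so $d\le C$. Thus the $N_j$ have bounded diameter.

Let $Y$ be a limit of the $M_j$ with base points on $\partial N_j$. It is noncollapsed. The $N_j$ converge to a compact set, and $z$ converges to a Lipschitz map on it. Let $Y_0$ be the part where $|z|<\frac12$. Smooth convergence away from $o$ gives the stated identification. The set $z^{-1}(o)$ meets the connected regular set in a proper analytic subset, so it has measure zero.

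Suppose that all points of $z^{-1}(o)$ are regular. Near this compact analytic set the K\"ahler form is a smooth limit of exact forms, so it is exact. By Stokes' theorem $z^{-1}(o)$ has dimension zero. Then $z$ is a finite bimeromorphic map from a manifold onto a normal space, hence a biholomorphism. This is impossible since $Q$ is singular.
\end{proof}

The next step removes $F$. Put $E=\sum z_k\partial_{z_k}$. If $\Psi$ is holomorphic and $\Psi(o)\neq0$, then $z\mapsto\Psi^{1/(n-1)}z$ is a biholomorphism of $(Q,o)$ which pulls $\Omega_Q$ back to $(\Psi+\frac1{n-1}E\Psi)\Omega_Q$. This equals $F\Omega_Q$ for
\[\Psi(z)=(n-1)\int_0^1\tau^{n-2}F(\tau z)\,d\tau.\]
So, after changing coordinates and shrinking $Y_0$, assume that $\omega^n=\omega_Q^n$.

For small $R$, the norm $\|\cdot\|_{B(p,R)}$ is a Hermitian norm on the span of $z_0,\dots,z_n$. A complex symmetric matrix can be made diagonal and nonnegative by a unitary congruence. Hence there is an orthonormal basis $w_0,\dots,w_n$ with
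\[R^{-2m}\sum z_k^2=\sum b_k^2w_k^2,\qquad b_0\ge\dots\ge b_n>0,\]
as polynomials on $\C^{n+1}$. In other words,
\begin{equation}\label{Coordinates}
z^R:=(b_0w_0,\dots,b_nw_n)=R^{-m}g^{-1}z\quad\text{for some }g\in\mathrm O(n+1,\C).
\end{equation}
The map $z^R$ carries $R^{-2}\omega$ to the rescaling $\omega^{R,g}$. Define
\[D(R)=b_0\cdots b_n=R^{-(n+1)m}\sqrt{\det G_R},\]
where $G_R$ is the Gram matrix of $z_0,\dots,z_n$ for $\|\cdot\|_{B(p,R)}$.

\begin{lemma}\label{Volume}
$D(R)\ge c$ for all small $R$.
\end{lemma}

\begin{proof}
By noncollapsing, $z^R(B(p,R))$ has $\omega_Q$-volume at least $c$. By Chebyshev's inequality, at least half of this volume lies in the set where $|z_k|\le\Lambda b_k$ for all $k$, with $\Lambda^2=2n+2$. Write $d\lambda$ for Lebesgue measure. The formula for $\Omega_Q$ gives
\begin{equation}\label{Integral}
c\le\int_{|z_k|\le\Lambda b_k}\frac{d\lambda(z_1,\dots,z_n)}{|z_1^2+\dots+z_n^2|}.
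\end{equation}
For $e\in\C$ one has $\int_{|x|\le1}|x^2+e|^{-1}d\lambda(x)\le C(1+\log^+|e|^{-1})$. Integrating once more, for $0<\tau\le1$ and uniformly in $e$,
\[\int_{|x|,|y|\le1}\frac{d\lambda(x,y)}{|x^2+\tau^2y^2+e|}\le C\Big(1+\log\frac1\tau\Big)\le\frac C\tau.\]
Apply this to the variables $z_1,z_2$ with $\tau=b_2/b_1$. Then \eqref{Integral} gives
\[c\le C\,\frac{(b_1\cdots b_n)^2}{b_1b_2}\le C(b_1\cdots b_n)^{2-2/n}.\]
Since $b_0\ge(b_1\cdots b_n)^{1/n}$, the lemma follows.
\end{proof}

By Lemma \ref{Volume}, there are scales $R_i\to0$ with
\begin{equation}\label{Scales}
\liminf_{i\to\infty}\frac{D(R_i/2)}{D(R_i)}\ge1,
\end{equation}
for otherwise $D(2^{-i})$ would tend to zero. Let $W$ be a limit of $(R_i^{-1}Y,p)$. It is not Euclidean, because $p$ is singular. In the rest of the section, distances are measured in $R_i^{-1}Y$ or in $W$, and balls $B_R$ are centered at $p$ or at the vertex. Write $w_k^i$, $b_k^i$ and $z^i$ for the data \eqref{Coordinates} at the scale $R_i$.

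\begin{lemma}\label{Converge}
The maps $z^i$ converge locally uniformly on $B_1$ to a nonzero holomorphic map $\zeta$ with values in $Q$, which is homogeneous of degree $m$.
\end{lemma}

\begin{proof}
By Theorem \ref{Limit}(3), $w_k^i$ converges locally uniformly to some $w_k\in\mathcal H$. Consider $\mathbf w=w_0\wedge\dots\wedge w_n\in\Lambda^{n+1}\mathcal H$, whose squared norm is the Gram determinant. By Fatou's lemma $\|\mathbf w\|\le1$. Since $\|A_{1/2}f\|_{B_1}=\|f\|_{B_{1/2}}$, \eqref{Scales} gives
\[\|A_{1/2}\mathbf w\|\ge2^{-(n+1)m}.\]
By Lemma \ref{Basis} and Proposition \ref{Degrees}, $A_{1/2}$ is diagonal in an orthonormal basis of $\Lambda^{n+1}\mathcal H$, with positive eigenvalues at most $2^{-(n+1)m}$. This bound is attained only on wedge products of functions of degree $m$. Hence $w_0,\dots,w_n$ are linearly independent and homogeneous of degree $m$. By Proposition \ref{Degrees} again, any $n$ of them have generically independent differentials.

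Put $c_k=\lim b_k^i/b_0^i$. Then $\sum c_k^2w_k^2=0$ on $W$ and $c_0=1$. If $c_n=0$, differentiating this relation shows that $dw_0,\dots,dw_{n-1}$ are dependent. So all $c_k$ are positive. Next,
\[dw^i_1\wedge\dots\wedge dw^i_n=\frac{b_0^i}{b_1^i\cdots b_n^i}\,w_0^i\,(z^i)^*\Omega_Q,\]
and the norm of $(z^i)^*\Omega_Q$ is a dimensional constant. Take the limit near a regular point where $w_0\ne0$ and $dw_1\wedge\dots\wedge dw_n\neq0$. It follows that $b_0^i/(b_1^i\cdots b_n^i)$ has a finite positive limit. Therefore so does $(b_0^i)^{1-n}$, and so does every $b_k^i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Tangent}]
The first claim is that $z^i(B_{1/4})$ contains a neighborhood of $o$ independent of $i$. Let $d$ be the distance to $p$. By Lemma \ref{Converge} and Theorem \ref{Limit}(3), there is a constant $C$ such that, for every $\delta>0$ and all large $i$,
\[|dz^i|\le Cd^{m-1}\quad\text{on }\{\delta\le d\le\tfrac14\}.\]
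Use $z^i$ as coordinates. The rotation fields $X_{kl}=z_k\partial_{z_l}-z_l\partial_{z_k}$ satisfy $\iota_{X_{kl}}\Omega_Q=\pm\bigwedge_{j\neq k,l}dz_j$. Since $(n-1)(m-1)=1$, it follows that $|X_{kl}|\le Cd$ on the same set.

Any two points of a level set $Q\cap\{|z|=\tau\}$, $\tau>0$, are joined in unit time by an integral curve of a bounded real combination of the fields $\mathrm{Re}X_{kl}$. Lift such a curve by $z^i$. While $\delta\le d\le\frac14$, the function $\log d$ changes along the lift at a speed at most $C_1$, where $C_1$ does not depend on $\delta$. Choose $\delta=e^{-C_1}/8$. Then a lift starting in $B_\delta$ stays in $B_{1/4}$, and so exists for the whole time. Thus each level set meeting $z^i(B_\delta)$ lies in $z^i(B_{1/4})$. The ball $B_\delta$ is connected, $z^i(p)=o$ and $\zeta\not\equiv0$. So $|z^i|$ takes all values in a fixed interval $[0,\tau_0]$ on $B_\delta$, and the claim follows.

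The rescalings $\omega_i=(z^i)_*(R_i^{-2}\omega)$ are therefore defined on $Q\cap\{0<|z|<\tau_0\}$. There they satisfy $|dz|_{\omega_i}\le C$ by Theorem \ref{Limit}(3), and $\omega_i^n=\omega_Q^n$. So they are uniformly equivalent to $\omega_Q$ on compact subsets. By the interior estimate they converge smoothly to a metric $\omega_\infty$ with $\omega_\infty^n=\omega_Q^n$.

Near a regular point of $B_{1/4}\subset W$ with $0<|\zeta|<\tau_0$, the map $\zeta$ is a local isometry to $\omega_\infty$ and carries $\xi$ to $mE$. So $\nabla(mE)=\mathrm{Id}$ for $\omega_\infty$ on an open set, and everywhere by real analyticity. It follows that $\rho_\infty=|mE|^2_{\omega_\infty}$ satisfies $dd^c\rho_\infty=\omega_\infty$ and $mE\rho_\infty=\rho_\infty$. Hence $\rho_\infty=e^\psi r^2$ for a smooth function $\psi$ on the projective quadric $(Q\setminus o)/\C^*$, and the volume equation becomes
\[(dd^c\log r^2+dd^c\psi)^{n-1}=e^{-n\psi}(dd^c\log r^2)^{n-1}.\]
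This is the K\"ahler-Einstein equation on the smooth quadric. By Bando-Mabuchi \cite{BM}, cohomologous K\"ahler-Einstein metrics on a Fano manifold differ by an automorphism in the identity component. Here that component is the image of $\mathrm{SO}(n+1,\C)$. So $\rho_\infty$ is a constant multiple of $g^*r^2$ for some $g\in\mathrm{SO}(n+1,\C)$, and the constant is $1$ by the volume equation. One more fixed rescaling turns the limit into $\omega_Q$ and makes the domain contain $\{0<r<2\}$.
\end{proof}

\section{The rate of convergence to the nodal cone}

This section improves Proposition \ref{Tangent} to polynomial convergence. Everything takes place on $Q$.

\begin{lemma}\label{Quadratic}
Let $h$ be a real harmonic function on $\{0<r<1\}$ with $|h|\le1$. Then there are a bounded pluriharmonic function $h_0$ and $A\in\mathfrak{so}(n+1,\C)$ with $|A|\le C_0$ such that
\[\Big|h-h_0-\frac d{d\tau}\Big|_{\tau=0}(e^{\tau A})^*r^2\Big|\le C_0r^{2+\alpha}\quad\text{on }\{0<r\le\tfrac12\}.\]
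Here $C_0$ and $\alpha>0$ depend only on $n$.
\end{lemma}

\begin{proof}
Separation of variables writes $h$ as a sum of homogeneous harmonic functions of nonnegative degrees, and those of degree greater than $2$ sum to $O(r^{2+\alpha})$. Decompose the finitely many terms of degree in $(0,2]$ under the circle action into components with $\xi h'=ph'$ and $\bar\xi h'=qh'$. By Lemma \ref{Gap} for $h'$ and its conjugate, a component with $p<1$ or $q<1$ is pluriharmonic.

There remains a real component with $p=q=1$, for which $h'_{jk}=0$. So $X=g^{j\bar k}h'_{\bar k}\partial_j$ is holomorphic. It commutes with dilations, has zero divergence, and satisfies $Xr^2=\bar\xi h'=h'$. Each $Xz_k$ is holomorphic of the same degree as $z_k$, hence linear since $Q$ is normal. A linear vector field tangent to $Q$ lies in $\mathfrak{so}(n+1,\C)\oplus\C E$, and zero divergence excludes the second summand. The flow of $\mathrm{Re}X$ gives $e^{\tau A}$.
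\end{proof}

Call a smooth function $\phi$ on $\{0<r\le1\}$ \emph{admissible} if $\omega_\phi=\omega_Q+dd^c\phi$ is a metric with $\omega_\phi^n=\omega_Q^n$, both $\phi$ and $|dz|_{\omega_\phi}$ are bounded, and $\omega_\phi\ge\frac12\omega_Q$ along $\{r=1\}$. Such a function solves the linear elliptic equation
\begin{equation}\label{Linear}
dd^c\phi\wedge\sum_{k=0}^{n-1}\omega_\phi^k\wedge\omega_Q^{n-1-k}=0.
\end{equation}
Since $\log r$ is plurisubharmonic, the maximum principle applies to $\pm\phi+\varepsilon\log r$ and to $|dz|^2_{\omega_\phi}+\varepsilon\log r$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{Max}
\sup|\phi|=\max_{r=1}|\phi|,\qquad|dz|_{\omega_\phi}\le C(n).
\end{equation}
By the volume equation and the interior estimate, \eqref{Linear} is then uniformly elliptic with uniformly smooth coefficients on each compact $K\subset\{0<r<1\}$. So all admissible functions satisfy
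\begin{equation}\label{Schauder}
\|\phi\|_{C^k(K)}\le C_{k,K}\sup|\phi|.
\end{equation}

Fix $\theta\in(0,\frac14)$ with $C_0\theta^\alpha\le\frac14$.

\begin{lemma}\label{Decay}
There is $\varepsilon_0>0$ with the following property. If $\phi$ is admissible and $\varepsilon=\sup|\phi|\le\varepsilon_0$, then there are $g\in\mathrm{SO}(n+1,\C)$ and an admissible $\phi'$ with
\[(\omega_\phi)^{\theta,g}=\omega_{\phi'},\qquad|g-1|\le2C_0\varepsilon,\qquad\sup|\phi'|\le\varepsilon/2.\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\phi_i$ with $0<\varepsilon_i\to0$. By \eqref{Schauder} and \eqref{Linear}, a subsequence of $\phi_i/\varepsilon_i$ converges in $C^\infty_{\mathrm{loc}}$ to a harmonic function $h$ with $|h|\le1$. Take $h_0$ and $A$ from Lemma \ref{Quadratic}, and put
\[g_i=e^{-\varepsilon_iA},\qquad\phi_i'=\theta^{-2}(\theta^mg_i)^*(r^2+\phi_i-\varepsilon_ih_0)-r^2.\]
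Then $\omega_{\phi_i'}=(\omega_{\phi_i})^{\theta,g_i}$, and $\phi_i'$ is admissible for large $i$. Along $\{r=1\}$,
\[|\phi_i'|\le C_0\theta^\alpha\varepsilon_i+o(\varepsilon_i).\]
By \eqref{Max}, $\sup|\phi_i'|\le\varepsilon_i/2$ for large $i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Local}]
Let $\omega_i\to\omega_Q$ be the rescalings on $U=\{0<r<2\}$ given by Proposition \ref{Tangent}. Scheja's theorem \cite{Scheja} says that removing a point of depth at least $3$ from a complex space does not change $H^1(\mathcal O)$. As $\{r<2\}$ is a Stein hypersurface of dimension $n\ge3$, this gives $H^1(U,\mathcal O)=0$. So $dd^c$ maps $C^\infty(U,\R)$ onto the Fr\'echet space of exact real $(1,1)$-forms. By the open mapping theorem, $\omega_i=\omega_Q+dd^c\phi_i$ with $\phi_i\to0$ in $C^\infty_{\mathrm{loc}}(U)$.

The function $r^2+\phi_i$ differs from a bounded potential of $\omega_i$ by a pluriharmonic function. Since $U$ is simply connected, the difference is the real part of a holomorphic function, which extends over $o$ by normality. So $\phi_i$ is bounded near $o$. For large $i$ it is admissible, and $\sup_{r\le1}|\phi_i|\le\varepsilon_0$ by \eqref{Max}.

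Fix such an $i$ and write $\tilde\omega=\omega_i$. Iterating Lemma \ref{Decay} gives $G_l=g_1\cdots g_l$ with $|g_l-1|\le C2^{-l}$, such that $\tilde\omega^{\theta^l,G_l}$ has an admissible potential bounded by $2^{-l}\varepsilon_0$. The $G_l$ converge to some $G$, with $|G_l^{-1}G-1|\le C2^{-l}$. By \eqref{Schauder},
\[\tilde\omega^{\theta^l,G}-\omega_Q=(G_l^{-1}G)^*\tilde\omega^{\theta^l,G_l}-\omega_Q=O(2^{-l})\]
in every $C^k$ norm on $\{\theta/2\le r\le1/2\}$. Define $\lambda>0$ by $\theta^\lambda=\frac12$. Scaling back gives
\[|\nabla^k_{\omega_Q}(G^*\tilde\omega-\omega_Q)|_{\omega_Q}=O(r^{\lambda-k})\quad\text{for all }k\ge0.\]
Finally, $\tilde\omega=\omega^{R,g}$ for some $R$ and $g$. By the homogeneity of $\omega_Q$, the same estimate holds for $(gG)^*\omega$. This proves Theorem \ref{Local}, and with it Theorem \ref{Main}.
\end{proof}

\end{document}
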